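\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\oV}{\overline{V}}

\title{\textsc{A Short Proof of Nonuniqueness for\\ Percolation on Hyperbolic Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's theorem that Bernoulli bond percolation on a nonamenable, Gromov hyperbolic, quasi-transitive graph has $p_c<p_u$ and satisfies the triangle condition. We prove the theorem in its strongest form, that $p_c<p_{q\to q}$ for all $1<q<\infty$. The main step is a weak type $(1,1)$ inequality for the two-point function, which follows from the Harris inequality and a greedy selection of disjoint sets. The proof uses no differential inequality, mass transport or embedding into $\mathbb H^d$, and it does not rely on the theory of percolation on nonunimodular graphs.
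\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite graph. \textbf{Bernoulli bond percolation} is the random subgraph $G[p]$ that keeps each edge independently with probability $p$. The edges kept are called \textbf{open}, and the components of $G[p]$ are called \textbf{clusters}. The \textbf{critical parameter} $p_c$ is the infimum of those $p$ for which $G[p]$ almost surely has an infinite cluster, and the \textbf{uniqueness threshold} $p_u$ is the infimum of those $p$ for which it almost surely has exactly one.

We call $G$ \textbf{quasi-transitive} if $\Aut(G)$ has finitely many orbits on $V$. We call it \textbf{nonamenable} if $|\partial_E K|/\sum_{v\in K}\deg(v)$ is bounded away from zero over finite non-empty $K\subseteq V$, where $\partial_E K$ is the set of edges between $K$ and $V\setminus K$. Benjamini and Schramm \cite{BS} conjectured that these two properties imply $p_c<p_u$. A companion conjecture concerns the \textbf{two-point function} $\tau_p(u,v)$, the probability that $u$ and $v$ share a cluster. It asserts that on such graphs the \textbf{triangle diagram}
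\[
\nabla_p=\sup_{v\in V}\sum_{x,y\in V}\tau_p(v,x)\tau_p(x,y)\tau_p(y,v)
\]
is finite at $p_c$. This is the criterion of Aizenman and Newman \cite{AN} for mean-field critical behaviour.

Hutchcroft \cite{H19} proved both conjectures when $G$ is \textbf{Gromov hyperbolic}, that is, when each side of a geodesic triangle lies within a uniformly bounded distance of the union of the other two. The purpose of this paper is to give a simpler proof of his results.

\begin{thm}\label{thm:pcpu}
Every connected, locally finite, quasi-transitive graph that is nonamenable and Gromov hyperbolic has $p_c<p_u$.
\end{thm}

\begin{thm}\label{thm:triangle}
Every such graph has $\nabla_{p_c}<\infty$.
\end{thm}

As in \cite{H19}, both are deduced from a stronger statement about operator norms, Theorem~\ref{thm:main} below. Their consequences for critical exponents and minimal spanning forests are listed in \cite[\S 1]{H19}.

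\medskip

We know of three earlier arguments that cover all or part of this setting. The proof in \cite{H19} combines two estimates through Cheeger's inequality. One is a mean-field bound on the expected cluster size, obtained from mass transport and a differential inequality. The other says that nearly critical clusters escape from finite sets. Both rest on the Bonk--Schramm embedding theorem and a hyperbolic version of the Benjamini--Schramm Magic Lemma. The nonunimodular case is imported from the separate work \cite{H20}.

Choi and Seo \cite{CS} established the same two estimates for Cayley graphs of acylindrically hyperbolic groups, and gave a proof of the hyperbolic Magic Lemma that needs no embedding. More recently, a preprint of OpenAI \cite{OAI} proved both conjectures, and their operator strengthening, without assuming hyperbolicity. That argument passes through fractional moment bounds for critical clusters, a subpolynomial bound on the triangle diagram and a deformation of the two-point function. It too depends on \cite{H20} in the nonunimodular case.

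Our proof bounds the critical operator directly, and needs neither of the two estimates of \cite{H19} nor any theorem from these four papers. We assume only the Riesz--Thorin theorem and the standard facts about percolation and the Gromov boundary stated at the start of Sections~\ref{sec:operator} and~\ref{sec:geometry}.

\subsection{Organisation and overview}

Write $T_pf(v)=\sum_u\tau_p(v,u)f(u)$, and let $\ochi_p=\sup_v\sum_u\tau_p(v,u)$ be the \textbf{susceptibility}. Our goal is the \textbf{weak type inequality}
\begin{equation}\label{eq:weak}
\bigl|\{v\in V: T_pf(v)>t\}\bigr|\le \frac{C}{t}\,\|f\|_1
\qquad\text{for all $t>0$ and all finitely supported $f\ge 0$,}
\end{equation}
with a constant $C$ that stays bounded along a sequence of parameters increasing to $p_c$. In Section~\ref{sec:operator} we show that this implies the main theorems.

The idea behind \eqref{eq:weak} is as follows. Let $K=\{T_pf>t\}$. The Harris inequality gives $T_pf\ge t\,\tau_p(v,\cdot)$ for every $v\in K$. Suppose that we can find $c|K|$ disjoint sets, each of which has $\tau_p(v,\cdot)$-mass at least $a\ochi_p$ for some $v\in K$. Summing over these sets gives
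\[
c|K|\cdot ta\ochi_p\le\|T_pf\|_1\le\ochi_p\|f\|_1 .
\]
The susceptibility cancels, so we never need to know how fast it diverges.

After some geometric preparation in Section~\ref{sec:geometry}, we show in Section~\ref{sec:tripod} that the disjoint sets can be chosen greedily if each $v\in K$ offers three candidates lying in different directions. In Section~\ref{sec:percolation} we obtain the candidates from three points in the support of a weak limit of the measures $\tau_p(o,\cdot)/\ochi_p$, where $o$ is a fixed vertex. Section~\ref{sec:closing} contains a remark and a question.

Several ideas are borrowed. The operator framework and the sprinkling argument of Section~\ref{sec:operator} come from \cite{H19}. The Harris inequality is played against finiteness of the subcritical susceptibility in \cite{H16} and \cite[\S 5.2]{H19}. Lemma~\ref{lem:tripod} is a relative of the principle that a positive fraction of a finite set in a nonamenable hyperbolic graph lies near the boundary of its convex hull; see \cite{BE}, \cite[\S 4]{H19} and \cite{CS}. The limit measure is modelled on Patterson's construction \cite{P}. Lemma~\ref{lem:fixed} is a weak form of a result of Caprace, Cornulier, Monod and Tessera \cite[Corollary C]{CCMT}, for which we give a direct proof.

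\section{An operator-theoretic criterion}\label{sec:operator}

From now on $G$ satisfies the hypotheses of Theorem~\ref{thm:pcpu}. We fix a root $o$, and write $d$ for the graph distance, $\Delta$ for the maximum degree, and $m(r)$ for the largest cardinality of a closed ball $B(v,r)$. Since $G$ is infinite and quasi-transitive, every orbit of vertices is infinite, and there is $D<\infty$ such that every vertex is within distance $D$ of the orbit of $o$.

We use the following classical facts; see \cite{G,LP} for background.
\begin{itemize}
\item \textbf{The Harris inequality.} Increasing events are positively correlated. In particular,
\begin{equation}\label{eq:harris}
\tau_p(u,w)\ge\tau_p(u,v)\tau_p(v,w)\ge p^{d(u,v)}\tau_p(v,w).
\end{equation}
\item \textbf{The BK inequality.} The probability that there are edge-disjoint open paths from $u_i$ to $v_i$, for $1\le i\le k$, is at most $\prod_i\tau_p(u_i,v_i)$.
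\item \textbf{Sharpness} \cite{AB,AV}. Since $G$ is quasi-transitive, $\ochi_p<\infty$ for every $p<p_c$.
\item \textbf{Non-triviality} \cite{BS}. Since $G$ has bounded degrees and is nonamenable, $0<p_c<1$.
\end{itemize}

Let $\|T_p\|_{q\to q}$ be the possibly infinite norm of $T_p$ on $L^q(V)$, with counting measure. It is increasing in $p$. As $T_p$ has non-negative entries, for $q<\infty$ the norm may be computed on non-negative, finitely supported functions. Following \cite{H19}, set
\[
p_{q\to q}=\sup\{p\in[0,1]:\|T_p\|_{q\to q}<\infty\}.
\]

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:pcpu}, we have $p_c<p_{q\to q}$ for all $1<q<\infty$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:pcpu} and~\ref{thm:triangle} given Theorem~\ref{thm:main}]
We have $\nabla_{p_c}=\sup_vT_{p_c}^3(v,v)\le\|T_{p_c}\|_{2\to2}^3<\infty$. Next, suppose that $G[p]$ almost surely has a unique infinite cluster, and let $\theta>0$ be the probability that it contains $o$. By the Harris inequality, $\tau_p(o,v)\ge\theta^2$ for all $v$ in the infinite orbit of $o$, so that $\|T_p\|_{2\to2}=\infty$. Hence $p_u\ge p_{2\to2}>p_c$.
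\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that \eqref{eq:weak} holds with a single constant $C$ along a sequence $p_n<p_c$ increasing to $p_c$. Then $p_c<p_{q\to q}$ for all $1<q<\infty$.
\end{prop}

\begin{proof}
We first show that $T_{p_c}$ is bounded. Fix $1<q<2$, and let $q'$ be the conjugate exponent. Write $T=T_{p_n}$ and $N=\|T\|_{2\to2}$. Since $T$ is symmetric, duality and the Riesz--Thorin theorem give
\begin{equation}\label{eq:RT}
N\le\|T\|_{q\to q}=\|T\|_{q'\to q'}\le\ochi_{p_n}<\infty .
\end{equation}
We now run Marcinkiewicz's interpolation argument. Let $f\ge0$ be finitely supported, and split it into its parts above and below $t/N^2$. Applying \eqref{eq:weak} to the first part and Chebyshev's inequality to the image of the second, we get
\[
|\{Tf>2t\}|\le\frac Ct\sum_{v:\,N^2f(v)>t}f(v)+\frac{N^2}{t^2}\sum_{v:\,N^2f(v)\le t}f(v)^2 .
\]
Multiplying by $qt^{q-1}$ and integrating over $t>0$ yields
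\[
\|Tf\|_q^q\le C_qN^{2q-2}\|f\|_q^q,
\qquad\text{where}\qquad C_q=2^qq\Bigl(\frac{C}{q-1}+\frac1{2-q}\Bigr).
\]
Together with \eqref{eq:RT}, this gives $\|T\|_{q\to q}^{2-q}\le C_q$, a bound that does not depend on $n$.

The function $p\mapsto\tau_p(u,v)$ is left-continuous, because it is the supremum of the connection probabilities in finite subgraphs, which are continuous and increasing. Monotone convergence therefore gives $\|T_{p_c}\|_{q\to q}<\infty$. By \eqref{eq:RT}, the same argument applies to the exponents $2$ and $q'$. Thus $T_{p_c}$ is bounded on $L^q(V)$ for every $1<q<\infty$.

It remains to move past $p_c$, which we do as in \cite[Lemma 2.4]{H19}. For $0<\eps<1$, the union of $G[p_c]$ and an independent copy of $G[\eps]$ has the law of $G[p]$, where $p=p_c+(1-p_c)\eps>p_c$. A simple path in this union consists of some number $k\ge0$ of distinct edges of $G[\eps]$, separating $k+1$ edge-disjoint and possibly trivial paths in $G[p_c]$. Let $A$ be the adjacency matrix of $G$. Summing over the choice of the $k$ edges, and using independence and the BK inequality, we obtain the entrywise bound
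\[
T_p\le\sum_{k\ge0}(\eps T_{p_c}A)^kT_{p_c}.
\]
Since $\|A\|_{q\to q}\le\Delta$, the series converges in norm when $\eps\Delta\|T_{p_c}\|_{q\to q}<1$.
\end{proof}

\section{Geometric preliminaries}\label{sec:geometry}

\subsection{Hyperbolic graphs and their boundaries}

The material of this subsection can be found in \cite[Chapter III.H]{BH} and \cite[\S 22]{W}. The \textbf{Gromov product} of $x$ and $y$ at $v$ is
\[
(x\mid y)_v=\tfrac12\bigl(d(v,x)+d(v,y)-d(x,y)\bigr).
\]
It is a $1$-Lipschitz function of $v$. By hyperbolicity, we may fix an integer $\delta\ge1$ such that geodesic triangles are $\delta$-thin, with distances measured between vertices, and such that
\begin{equation}\label{eq:hyp}
(x\mid z)_v\ge\min\{(x\mid y)_v,(y\mid z)_v\}-\delta\qquad\text{for all }v,x,y,z\in V.
\end{equation}
Adding the \textbf{Gromov boundary} $\partial G$ to $V$ gives a compact metrisable space $\oV=V\cup\partial G$, on which $\Aut(G)$ acts by homeomorphisms. It has the following properties.
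\begin{enumerate}
\item[(G1)] If two sequences of vertices satisfy $x_n\to x$ and $y_n\to y$ in $\oV$, then $(x_n\mid y_n)_o\to\infty$ if and only if $x=y\in\partial G$.
\item[(G2)] Each boundary point is the limit of a geodesic ray from $o$, and any two distinct boundary points are joined by a doubly infinite geodesic.
\item[(G3)] If geodesic rays $\alpha,\beta$ have the same limit, then $d(\alpha(n),\beta)\le2\delta$ for all $n>d(\alpha(0),\beta(0))+2\delta$. Two doubly infinite geodesics with the same endpoints lie within distance $2\delta$ of each other.
\end{enumerate}
Property (G3) holds because rays with the same limit are at finite Hausdorff distance and geodesic quadrilaterals are $2\delta$-thin.

\subsection{Small invariant sets in the boundary}

We shall need to show that a certain invariant subset of $\oV$ has at least three points. The next two lemmas deal with the alternatives.

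\begin{lemma}\label{lem:pair}
No two-point subset of $\partial G$ is invariant under $\Aut(G)$.
\end{lemma}

\begin{proof}
Suppose that the geodesic $\gamma$ joins the points of an invariant pair. By (G3), the orbit of $\gamma(0)$ lies within distance $2\delta$ of $\gamma$, so all of $V$ lies within bounded distance of $\gamma$. Balls in $G$ then grow linearly, whereas nonamenability makes them grow exponentially.
\end{proof}

A single boundary point can be invariant, as in the grandparent graph. We show that it is then cut off from $o$ by many small cutsets. This case does not arise for Cayley graphs or other unimodular graphs \cite[\S 3.6]{H19}, and a reader interested only in those may go on to Section~\ref{sec:tripod}.

\begin{lemma}\label{lem:fixed}
Suppose that $\Aut(G)$ fixes $\xi\in\partial G$. Then there are $M<\infty$ and sets of vertices $W_1\subseteq W_2\subseteq\cdots$ containing $o$ such that no $W_k$ has $\xi$ in its closure, and such that the sets $\partial_EW_k$ are pairwise disjoint and have at most $M$ edges each.
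\end{lemma}

\begin{proof}
Fix a geodesic ray $\gamma$ from $o$ to $\xi$, and let $m=m(4\delta)$.

\emph{Step 1: a height function.} The Busemann function of a geodesic ray $\alpha$ converging to $\xi$ is $b_\alpha(v)=\lim_n[n-d(v,\alpha(n))]$. It is $1$-Lipschitz, and the limit is attained because the sequence is integer-valued, non-decreasing and bounded. Thus $b_\alpha(u)-b_\alpha(v)=d(v,z)-d(u,z)$ for all but finitely many vertices $z$ of $\alpha$. It follows that two rays sharing infinitely many vertices have the same Busemann function modulo constants.

By (G3), every geodesic ray to $\xi$ meets $B(\gamma(n),2\delta)$ for all large $n$. Among any $m+1$ such rays, some two therefore share infinitely many vertices. So these rays have at most $m$ Busemann functions modulo constants, and $\Aut(G)$ permutes them. Call $b=b_\gamma$ the \textbf{height}, noting that $b(\gamma(n))=n$. The group $\Gamma$ of automorphisms that shift $b$ by a constant has finite index in $\Aut(G)$, and so has finitely many orbits on $V$. An element of $\Gamma$ that preserves the height of one vertex preserves all heights. Hence the height-preserving subgroup $\Gamma_0$ has finitely many orbits on each level set of $b$.

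Call a ray \textbf{ascending} if it converges to $\xi$ and gains one unit of height at each step. Such a ray is geodesic. Every vertex $v$ starts an ascending ray $\alpha_v$: take $n$ with $d(v,\gamma(n))=n-b(v)$, follow a geodesic from $v$ to $\gamma(n)$, and continue along $\gamma$. If $\alpha,\beta$ are ascending and $y$ is a vertex of $\beta$ at the same height as $\alpha(n)$, then
\begin{equation}\label{eq:ascend}
d(\alpha(n),y)\le4\delta\qquad\text{provided that }n>d(\alpha(0),\beta(0))+2\delta.
\end{equation}
Indeed, (G3) gives a vertex $y'$ of $\beta$ within $2\delta$ of $\alpha(n)$, and $d(y,y')=|b(y)-b(y')|\le2\delta$.

\emph{Step 2: horizontal components are bounded.} Let $H$ be the graph on $V$ in which two vertices are adjacent if they have the same height and are within distance $4\delta+4$ in $G$. We claim that the components of $H$ have bounded size. As $\Gamma$ acts on $H$ with finitely many vertex orbits, it is enough to show that the component of each vertex $v$ is finite.

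Choose a finite subset $F\ni v$ of the level set of $v$ that meets every $\Gamma_0$-orbit in that level set. Choose a finite symmetric set $S\subseteq\Gamma_0$, containing the identity, such that $SF$ contains all $H$-neighbours of $F$. Then $\langle S\rangle F$ is closed under taking $H$-neighbours, so it contains the component of $v$.

Apply \eqref{eq:ascend} to $\gamma$ and $g\gamma$ for each of the finitely many $g\in S^m$. For $z=\gamma(n)$ with $n$ large, we get
\[
\{z\}\subseteq Sz\subseteq S^2z\subseteq\cdots\subseteq S^mz\subseteq B(z,4\delta).
\]
The ball has at most $m$ vertices, so $S^jz=S^{j+1}z$ for some $j<m$. The orbit $\langle S\rangle z$ is therefore finite. So is $\langle S\rangle F$, which lies within bounded distance of it. This proves the claim.

\emph{Step 3: the cutsets.} For $k\ge1$, let $W_k$ be the component of $o$ in the subgraph of $G$ induced by $\{b<k\}$. Each edge of $\partial_EW_k$ joins height $k-1$ to height $k$, so these edge sets are pairwise disjoint.

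Fix $k$. When $b(v)\le k$, let $\pi(v)$ be the vertex of $\alpha_v$ at height $k$. If $u$ and $v$ are adjacent in $G$ and have heights at most $k$, then $d(\pi(u),\pi(v))\le4\delta+4$. This follows from \eqref{eq:ascend} if $k-b(u)>2\delta+1$, and from the triangle inequality otherwise. Hence $\pi$ maps $W_k$ and all its neighbours into a single component $Y$ of $H$. The outer endpoint $y$ of an edge of $\partial_EW_k$ satisfies $y=\pi(y)\in Y$. Thus $|\partial_EW_k|\le\Delta|Y|$, which is bounded in $k$ by Step~2.

Finally, if $w\in W_k$, then $\pi(w)\in Y$ lies on a geodesic from $w$ to $\gamma(n)$ for all large $n$. For these $n$ we have $(w\mid\gamma(n))_o\le\max_{y\in Y}d(o,y)$. By (G1), no sequence in $W_k$ converges to $\xi$.
\end{proof}

\section{A Tripod Lemma}\label{sec:tripod}

An \textbf{$r$-tripod} at a vertex $v$ consists of three disjoint non-empty subsets of $V$, called its \textbf{legs}, such that $(x\mid y)_v\le r$ whenever $x$ and $y$ lie in different legs. The following lemma is a coarse version of the fact that a finite tree has more leaves than branch points.

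\begin{lemma}\label{lem:tripod}
Let $r\ge0$, let $K\subseteq V$ be finite, and suppose that an $r$-tripod is given at each $v\in K$. Then among the legs of these tripods there are at least $|K|/m(4r+9\delta)$ that are pairwise disjoint.
\end{lemma}

\begin{proof}
Write $|v|=d(o,v)$ and $(x\mid y)=(x\mid y)_o$. By \eqref{eq:hyp}, at most one leg at $v$ contains a point $x$ with $(x\mid o)_v>r+\delta$. Choose two legs containing no such point, and say that $v$ \textbf{owns} them. Since $(x\mid o)_v+(x\mid v)=|v|$, we have
\begin{equation}\label{eq:outward}
(x\mid v)\ge|v|-r-\delta\qquad\text{for every $x$ in a leg owned by $v$.}
\end{equation}

Let $K'$ be a maximal subset of $K$ whose points are at pairwise distances greater than $4r+9\delta$, so that $|K'|\ge|K|/m(4r+9\delta)$. We process the vertices of $K'$ in non-decreasing order of distance from $o$. We maintain a family of pairwise disjoint legs, initially empty, which are owned by processed vertices and satisfy
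\begin{equation}\label{eq:invariant}
(x\mid x')\le\max\{|u|,|u'|\}+r
\end{equation}
whenever $x,x'$ lie in different members of the family, with owners $u,u'$. It suffices to show that the family can be made larger at each step.

Let $v$ be the next vertex. Say that a member of the family is \textbf{hit} if it contains a point $x$ with $(x\mid v)\ge|v|-r-2\delta$. If $u$ owns such a member, then $|u|\le|v|$, and \eqref{eq:hyp} and \eqref{eq:outward} give $(u\mid v)\ge|u|-r-3\delta$. Therefore
\[
4r+9\delta<d(u,v)=|u|+|v|-2(u\mid v)\le|v|-|u|+2r+6\delta,
\]
and so $|v|>|u|+2r+3\delta$. If two different members were hit, at points $x,x'$ and with owners $u,u'$, then \eqref{eq:hyp} would give
\[
(x\mid x')\ge|v|-r-3\delta>\max\{|u|,|u'|\}+r,
\]
contrary to \eqref{eq:invariant}. So at most one member is hit. Remove it if there is one, and add the two legs owned by $v$.

We check that the new family has the required properties. The two new legs are disjoint, and points $y,y'$ taken one from each satisfy $(y\mid y')\le|v|+(y\mid y')_v\le|v|+r$. Now let $x$ lie in a surviving member and $y$ in a new leg. Then $(x\mid v)<|v|-r-2\delta$, while $(y\mid v)\ge|v|-r-\delta$. Hence $x\ne y$, and \eqref{eq:hyp} forces $(x\mid y)<|v|-r-\delta$. The new family is thus disjoint, satisfies \eqref{eq:invariant}, and has at least one more member than the old one.
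\end{proof}

\section{Analysis of percolation}\label{sec:percolation}

By Proposition~\ref{prop:criterion}, the following statement completes the proof of Theorem~\ref{thm:main}, and with it the proofs of Theorems~\ref{thm:pcpu} and~\ref{thm:triangle}.

\begin{prop}\label{prop:weak}
The inequality \eqref{eq:weak} holds with a single constant $C$ along some sequence $p_n<p_c$ increasing to $p_c$.
\end{prop}

We deduce it from the existence of tripods in which every leg carries a fixed fraction of the susceptibility.

\begin{lemma}\label{lem:heavy}
There are constants $a>0$ and $r<\infty$, a sequence $p_n<p_c$ increasing to $p_c$, and an $r$-tripod at each $v\in V$, such that
\[
\sum_{w\in U}\tau_{p_n}(v,w)\ge a\,\ochi_{p_n}
\]
for every $n$, every $v$ and every leg $U$ of the tripod at $v$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:weak} given Lemma~\ref{lem:heavy}]
Let $p=p_n$, let $f\ge0$ be finitely supported, and let $t>0$. Since $\|T_pf\|_1\le\ochi_p\|f\|_1<\infty$, the set $K=\{T_pf>t\}$ is finite. For $v\in K$ and $w\in V$, the inequality \eqref{eq:harris} gives
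\[
T_pf(w)=\sum_u\tau_p(w,u)f(u)\ge\tau_p(w,v)\,T_pf(v)\ge t\,\tau_p(v,w).
\]
The sum of $T_pf$ over any leg at a vertex of $K$ is therefore at least $ta\ochi_p$. Summing over the disjoint legs provided by Lemma~\ref{lem:tripod}, we obtain
\[
\frac{|K|}{m(4r+9\delta)}\,ta\ochi_p\le\|T_pf\|_1\le\ochi_p\|f\|_1 .
\]
This is \eqref{eq:weak} with $C=m(4r+9\delta)/a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
For $0<p<p_c$, define a measure on $\oV$ by
\[
\nu_p(U)=\frac1{\ochi_p}\sum_{w\in U\cap V}\tau_p(o,w).
\]
By \eqref{eq:harris} and the choice of $D$, its total mass lies in $[p^D,1]$. By compactness, there is a sequence $p_n\in[p_c/2,p_c)$ increasing to $p_c$ along which $\nu_{p_n}$ converges weakly to a non-zero measure $\nu$. For $g\in\Aut(G)$, $v\in V$ and $U\subseteq V$, the inequality \eqref{eq:harris} also gives
\begin{equation}\label{eq:translate}
\sum_{w\in gU}\tau_p(v,w)\ge p^{d(v,go)}\sum_{w\in gU}\tau_p(go,w)=p^{d(v,go)}\,\ochi_p\,\nu_p(U).
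\end{equation}
Taking $v=o$ shows that $\nu_p\circ g\ge p^{d(o,go)}\nu_p$ as measures. Testing against non-negative continuous functions, we get $\nu\circ g\ge p_c^{d(o,go)}\nu$. The support $Z$ of $\nu$ is thus non-empty and invariant under $\Aut(G)$.

We claim that $|Z|\ge3$. Suppose not. Orbits of vertices are infinite, so $Z\subseteq\partial G$, and Lemma~\ref{lem:pair} shows that $Z=\{\xi\}$ for a fixed point $\xi$. Take $M$ and $W_k$ from Lemma~\ref{lem:fixed}, and let $Y_k$ be the set of vertices outside $W_k$ with a neighbour in $W_k$, so that $|Y_k|\le M$. A path from $o$ to $Y_k$ uses an edge from each of the disjoint sets $\partial_EW_1,\dots,\partial_EW_k$. Hence, setting $\lambda=1-(1-p_c)^M<1$, we have $\tau_p(o,y)\le\lambda^k$ for all $y\in Y_k$ and $p<p_c$. Every path from $o$ to $V\setminus W_k$ visits $Y_k$, so the BK inequality gives
\[
\nu_p(V\setminus W_k)\le\frac1{\ochi_p}\sum_{y\in Y_k}\tau_p(o,y)\sum_{w\in V}\tau_p(y,w)\le M\lambda^k .
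\]
The complement of the closure of $W_k$ is an open neighbourhood of $\xi$, so weak convergence yields $\nu(\{\xi\})\le M\lambda^k$ for every $k$. Thus $\nu=0$, a contradiction. This proves the claim.

Choose three points of $Z$ and open neighbourhoods $O_1,O_2,O_3$ of them with disjoint closures, and put $U_i=O_i\cap V$. We have $\liminf_n\nu_{p_n}(U_i)\ge\nu(O_i)>0$. After discarding finitely many $p_n$, there is therefore $a_0>0$ with $\nu_{p_n}(U_i)\ge a_0$ for all $i$ and $n$. By compactness and (G1), the products $(x\mid y)_o$ with $x\in U_i$, $y\in U_j$ and $i\ne j$ are bounded by some $r_0<\infty$.

For each $v\in V$, choose $g\in\Aut(G)$ with $d(v,go)\le D$. Then $gU_1,gU_2,gU_3$ form an $(r_0+D)$-tripod at $v$, and \eqref{eq:translate} gives the required bound with $a=(p_c/2)^Da_0$.
\end{proof}

\section{Closing discussion}\label{sec:closing}

The sets $\{T_{p_n}f>t\}$ increase to $\{T_{p_c}f>t\}$, so \eqref{eq:weak} also holds at $p_c$. Taking $f$ to be the indicator of a vertex $u$, we find that
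\[
\bigl|\{v\in V:\tau_{p_c}(u,v)>t\}\bigr|\le C/t\qquad\text{for all }t>0.
\]
On a regular tree, this is the correct order as $t\downarrow0$.

Hyperbolicity was used only to prove \eqref{eq:weak}; it plays no role in the arguments of Section~\ref{sec:operator}. A positive answer to the following question would therefore give another route to the general theorem of \cite{OAI}.

\begin{question}
Can \eqref{eq:weak}, with a constant independent of $p<p_c$, be derived directly from nonamenability and quasi-transitivity?
\end{question}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.}, 108:489--526, 1987.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Statist. Phys.}, 36:107--143, 1984.

\bibitem{AV} T.~Antunovi\'c and I.~Veseli\'c. Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs. \emph{J. Stat. Phys.}, 130:983--1009, 2008.

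\bibitem{BE} I.~Benjamini and R.~Eldan. Convex hulls in the hyperbolic space. \emph{Geom. Dedicata}, 160:365--371, 2012.

\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Comm. Probab.}, 1:71--82, 1996.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{CCMT} P.-E. Caprace, Y.~Cornulier, N.~Monod, and R.~Tessera. Amenable hyperbolic groups. \emph{J. Eur. Math. Soc.}, 17:2903--2947, 2015.

\bibitem{CS} I.~Choi and D.~Seo. Percolation in acylindrically hyperbolic groups. arXiv:2508.08932, 2025.

\bibitem{G} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.

\bibitem{H16} T.~Hutchcroft. Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters. \emph{C. R. Math.}, 354:944--947, 2016.

\bibitem{H19} T.~Hutchcroft. Percolation on hyperbolic graphs. \emph{Geom. Funct. Anal.}, 29:766--810, 2019. arXiv:1804.10191.

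\bibitem{H20} T.~Hutchcroft. Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs. \emph{J. Amer. Math. Soc.}, 33:1101--1165, 2020.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{OAI} OpenAI. Nonuniqueness of percolation on nonamenable quasi-transitive graphs. Preprint, 24 September 2026. Available at \texttt{github.com/openai/math}.

\bibitem{P} S.~J. Patterson. The limit set of a Fuchsian group. \emph{Acta Math.}, 136:241--273, 1976.

\bibitem{W} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}
}
\end{document}
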